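# Preparation of exact and asymptotic quantum many-body scars in any dimension by phase erasure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a quantum algorithm for exact and asymptotic quantum many-body scar (QMBS) states that needs no mapping to Dicke states. It applies to towers whose ladder operator is a sum of commuting local terms, whenever the associated coherent states have gapped parent Hamiltonians. We prove this gap in every dimension up to a constant filling, and in one dimension at every fixed coherent-state amplitude. The algorithm superposes coherent states of different phases and erases the phase label by coherently measuring the ladder operator. The number of amplification rounds is independent of the system size $M$ and the scar index, and is polylogarithmic in the inverse infidelity $1/\varepsilon$. The full circuit has depth $\mathrm{polylog}(M/\varepsilon)$ and nearly linear size. Examples include the AKLT tower at every filling below saturation, with $O(M)$ gates and depth $O(\log M)$ at fixed $\varepsilon$, and a constrained two-dimensional model.

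---

*Introduction.* QMBS states are nonthermal eigenstates of otherwise thermalizing Hamiltonians [1]. Many form towers $|S_n\rangle\propto(Q^\dagger)^n|S_0\rangle$, as in the AKLT chain [2] and the spin-1 *XY*, domain-wall-conserving (DWC), and Onsager chains [3]. Towers are often accompanied by asymptotic QMBS (AQMBS) states [4–6]. These are orthogonal to the tower, are weakly entangled, and have an energy variance that vanishes with increasing size.

Asari, Kunimi, and Nikuni [7] prepared both kinds of state in the three chains of Ref. [3] by mapping each tower to Dicke states. At generic extensive $n$, their circuit uses $\Theta(M^2)$ gates and at least linear depth. Their guarantee for AQMBS states requires $O(\varepsilon^{-1/4})$ amplification rounds. Each model needs its own isometry, and the AKLT and PXP models were left open.

Dicke states can now be prepared exactly with $O(M)$ gates and depth $O(\log M)$ [8], and measurements give constant depth for some Dicke-based towers [9]. Much less is known for other towers. Generic matrix product state (MPS) circuits have a cost polynomial in the bond dimension [10], which grows with $n$. The closest work is that of Guo and Ashida [11], who measure the charge of a weakly entangled superposition of scars. A prescribed $n$ then costs $O(\sqrt n)$ repetitions, or $O(n^{1/4})$ rounds with amplitude amplification. Their remedy for this overhead, like that of Ref. [8], uses collective rotations that preserve the tower.

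In this Letter, we remove the overhead without such rotations and in any dimension. Charge projection by summing over a phase is standard [12], and erasing a label by decoding it is an idea of Regev [13]. Our observation is that every tower supplies its own decoder, with the resolution $n^{-1/2}$ that is needed. The coherent-state circuits adapt Refs. [14,15]. All proofs are in the Supplemental Material (SM).

*Preparation of exact scar states.* Consider $M=L^D$ spins of fixed local dimension on a $D$-dimensional cubic lattice, with open or periodic boundaries. A *local* term at $j$ has bounded norm and acts within a fixed distance of $j$. We assume the following.

1. $Q^\dagger=\sum_jq_j^\dagger$, where the $q_j^\dagger$ are local, commute with one another, and satisfy $\|q_j^\dagger\|\le1$. They need not commute with their adjoints. Also, $\|Q^\dagger|S_0\rangle\|^2\ge bM$ for a constant $b>0$.
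2. $|S_0\rangle$ is a product state or, on a ring, a fixed translation-invariant MPS that is injective after blocking. Its parent projectors are $\pi_j$. They are on-site in the first case and the standard ones [16] in the second.
3. A charge $N=\sum_j\nu_j$ satisfies $N|S_0\rangle=0$, $[N,q_j^\dagger]=q_j^\dagger$, and $[N,\pi_j]=0$. The $\nu_j$ are local and diagonal, with rational entries of fixed denominator.

For $z\ge0$, define the normalized coherent state and its mean charge by

$$|\psi_z\rangle\propto e^{zQ^\dagger}|S_0\rangle,\qquad |\psi_z\rangle=\sum_m\sqrt{p_m}\,|S_m\rangle,\qquad \bar n(z)=\sum_m mp_m. \tag{1}$$

For a set $\Lambda$ of sites, let

$$G_\Lambda=\prod_{j\in\Lambda}e^{zq_j^\dagger},\qquad W_j=G_\Lambda\pi_jG_\Lambda^{-1},\qquad H_\Lambda=\sum_jW_j^\dagger W_j. \tag{2}$$

The $W_j$ are local because the factors commute, and $G_\Lambda|S_0\rangle$ spans the kernel of $H_\Lambda$. The *gap condition up to $z_*$* says that $H_\Lambda$ has gap at least a constant $\gamma>0$ for all $\Lambda$, all $M$, and $0\le z\le z_*$.

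We choose $\bar n(z)\simeq n$, which gives $z^2M=\Theta(n)$ and $p_n=\Omega(n^{-1/2})$ (SM A.2). Since $Ne^{zQ^\dagger}|S_0\rangle=zQ^\dagger e^{zQ^\dagger}|S_0\rangle$, we have the exact relation

$$\langle\psi_z|e^{-i\theta N}Q^\dagger e^{i\theta N}|\psi_z\rangle=e^{-i\theta}\,\bar n(z)/z. \tag{3}$$

This signal has magnitude $\Theta(\sqrt{nM})$, while its fluctuations are $O(\sqrt M)$. Local measurements can therefore distinguish $R\sim\sqrt n/T$ angles $\theta_k=2\pi k/R$ with error $e^{-\Omega(T)}$. We perform the measurement coherently, cancel the label $k$ against the result, and undo the measurement:

$$\frac1{\sqrt R}\sum_{k=0}^{R-1}|k\rangle\, e^{i\theta_k(N-n)}|\psi_z\rangle\ \longmapsto\ |0\rangle\sum_{m\equiv n\ (\mathrm{mod}\ R)}\sqrt{Rp_m}\,|S_m\rangle+O(e^{-cT}). \tag{4}$$

The target now has weight $Rp_n=\Omega(1/T)$. With $T=O(\log(1/\varepsilon))$, we flag $N=n$ and amplify that branch (SM A.3).

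*Preparation of asymptotic scar states.* Fix a positive integer $l$, even for periodic boundaries, and let $j_1$ be the first coordinate of $j$. Define

$$f_j=\cos\frac{\pi l(2j_1-1)}{2L},\qquad N(l)=\sum_jf_j\nu_j,\qquad |AS_n(l)\rangle\propto\bigl(1-|S_n\rangle\langle S_n|\bigr)N(l)|S_n\rangle. \tag{5}$$

For the *XY* chain, this is the target of Ref. [7]. We use the sine block encoding of that work and linearize it with an arcsine polynomial [17].

Our circuits are unitary. They use one- and two-qubit gates, all-to-all connectivity, and clean ancillas.

**Theorem 1.** *Assume conditions 1–3 and the gap condition up to a constant $z_*$. Let $1\le n\le\bar n(z_*)$ and $0<\varepsilon\le1/2$.*

*(a) $|S_n\rangle$ can be prepared with infidelity at most $\varepsilon$ using $O(\log^{3/2}(1/\varepsilon))$ calls to a circuit for $|\psi_z\rangle$ and its inverse.*

*(b) For a constant $C_0$ and $n\ge C_0\max(1,M/L^2)$, the same holds for $|AS_n(l)\rangle$ with $O(\log^{7/2}(1/\varepsilon))$ calls. For any local Hamiltonian $\mathcal H$ that conserves $N$ and has all $|S_m\rangle$ as eigenstates, $|AS_n(l)\rangle$ has energy variance*

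$$\Delta E^2=O\!\left(\frac{M}{nL^2}\right). \tag{6}$$

*(c) Both complete circuits have depth $\mathrm{polylog}(M/\varepsilon)$ and $M\,\mathrm{polylog}(M/\varepsilon)$ gates. For $D=1$ and fixed $\varepsilon$, they have depth $O(\log M)$ and $O(M)$ gates.*

The state (5) is orthogonal to the tower and has entanglement entropy $O(L^{D-1}+\log M)$ (SM C). It is thus an AQMBS state whenever $nL^2/M\to\infty$. At extensive $n$, its variance is $O(L^{-2})$.

*Model-dependent gap condition.* The following theorem makes Theorem 1 unconditional for broad classes of towers (SM B).

**Theorem 2.** *Under conditions 1–3, the gap condition holds*

*(a) for every product root state in any dimension, with some constant $z_*>0$;*

*(b) for $D=1$, with every constant $z_*$;*

*(c) for the tower (8) below in $D\ge2$, whenever $z_*^2<\lambda_c=(2D-1)^{2D-1}/(2D-2)^{2D}$.*

Since $\bar n(z_*)=\Omega(M)$, part (a) covers all scar indices up to a constant filling. Table I compares the costs.

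**Table I.** Costs at a prescribed, generic extensive $n$ and fixed infidelity.

| Method | Towers | Depth | Gates |
|---|---|---|---|
| Dicke mapping [7] | three chains | $\Theta(M)$ plus routing | $\Theta(M^2)$ |
| Charge projection [11], amplified | includes AKLT; exact scars | $\tilde O(M^{1/4})$ | $\tilde O(M^{5/4})$ |
| Phase erasure, $D=1$ | Theorem 2(b) | $O(\log M)$ | $O(M)$ |
| Phase erasure, $D\ge2$ | Theorem 2(a,c) | $\mathrm{polylog}\,M$ | $\tilde O(M)$ |

*Results: AKLT chain and a constrained lattice model.* The AKLT tower on an even ring is built on the AKLT ground state, with

$$q_j^\dagger=\tfrac12(-1)^j(\tau_j^+)^2,\qquad \nu_j=\tfrac12\tau_j^z, \tag{7}$$

where the $\tau_j$ are spin-1 operators. For every fixed $\delta>0$, Theorem 1 covers $n\le(1/2-\delta)M$, and the tower ends by $M/2$. It covers the same range in the DWC and Onsager chains, and $n\le(1-\delta)M$ in the *XY* chain (SM B.4).

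For a higher-dimensional example, take qubits on a bipartite cubic lattice with sublattice sign $(-1)^j$. Let $P_j=|0\rangle\langle0|_j$, $P_j'=1-P_j$, and $|S_0\rangle=|0\cdots0\rangle$. Define

$$q_j^\dagger=(-1)^j|1\rangle\langle0|_j\prod_{i\sim j}P_i,\qquad N=\sum_jP_j'-\sum_{\langle ij\rangle}P_i'P_j', \tag{8}$$

$$\mathcal H=J\sum_j\sigma_j^x\Theta_j+h\sum_jP_j'+J_z\sum_{\langle ij\rangle}P_i'P_j'. \tag{9}$$

Here $\Theta_j$ projects onto exactly one excited neighbor of $j$. This facilitation model conserves $N$ and reduces to the DWC chain for $D=1$.

The state $|S_n\rangle$ is a signed sum over sets of $n$ nonadjacent sites. The first term of Eq. (9) creates an isolated excited pair. Each resulting configuration is reached from two sets of opposite sign, so $\mathcal H|S_n\rangle=hn|S_n\rangle$. On the square lattice, Theorem 1 covers every fixed filling below $27/151$ (SM B.4).

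*Discussion and outlook.* A gap condition replaces the model-specific isometry, so the method reaches towers with no known Dicke description. Some restriction on $n$ is necessary for $D\ge2$. Take the ladder operator (8) on a square lattice with vacancies, with diagonal neighbors also blockaded, and add isolated sites to ensure condition 1. Measuring $|S_n\rangle$ yields an independent set of size $n$. The maximum independent set problem on these graphs is NP-hard [18], so no efficient algorithm covers all $n$ unless $\mathrm{NP}\subseteq\mathrm{BQP}$.

Our results do not cover the PXP scars or fillings that approach saturation. For Dicke states themselves, Ref. [8] remains preferable because it is exact and ancilla-free. We have not optimized constants or studied noise.

---

# Supplemental Material

**Sec. A:** Proof of Theorem 1. **Sec. B:** Proof of Theorem 2, the circuit for chains, and the accessible scar indices. **Sec. C:** Entanglement.

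*Notation.* Positive constants $c,C$ may change between lines and are independent of $M,n,z,\varepsilon$. We take $M$ larger than a constant, since smaller systems have bounded cost. We often omit kets. In Sec. A.1–A.4, $\psi=\psi_z$ and $H$ is Eq. (2) with $\Lambda$ the whole lattice. Brackets denote expectation in $\psi$, with $\delta O=O-\langle O\rangle$ and $g_j=\langle q_j^\dagger\rangle$.

A *commuting sum* is a sum of commuting Hermitian local terms. Any family of local terms splits into $O(1)$ *classes*, each consisting of terms with disjoint supports.

We use fixed-point amplification [19] in the following form. If a circuit has a flagged branch of probability at least $p$, then $O(p^{-1/2}\log(1/\eta))$ calls to it and its inverse produce the normalized branch within distance $\eta$, up to phase. The calls alternate with selective phases on the flag and on the initial state.

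## A. Algorithm details

### A.1 Fluctuations in the coherent state

A commuting sum $O$ has *scale* $\sigma\ge1$ if

$$\sum_i\|e^{sO}W_ie^{-sO}-W_i\|^2\le\sigma^2s^2\qquad(-1\le s\le1).$$

Every commuting sum has scale $C\sqrt M$, because only $O(1)$ of its terms meet each $W_i$.

**Lemma SA.1.** *(a) Any sum of local terms $O=\sum_jo_j$ satisfies $\|\delta O\psi\|^2\le C\sum_j\|o_j\|^2$.*

*(b) Commuting sums $O,O'$ of scales $\sigma,\sigma'$ satisfy $\|e^{s'\delta O'}e^{s\delta O}\psi\|\le C$ for real $|s|\le c/\sigma$ and $|s'|\le c/\sigma'$.*

*Proof.* The gap and $W_i\psi=0$ give $\gamma\|\delta O\psi\|^2\le\sum_i\|[W_i,O]\psi\|^2$, which proves (a).

For (b), we adapt the classical derivation of concentration from a Poincaré inequality [20]. The vector $v=e^{s'\delta O'}e^{s\delta O}\psi$ is annihilated by the conjugate of $W_i$ under $e^{s'O'}e^{sO}$. Subtracting this conjugate from $W_i$ gives $\langle v|H|v\rangle\le C(\sigma^2s^2+\sigma'^2s'^2)\|v\|^2$. By the gap,

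$$\bigl[1-C(\sigma^2s^2+\sigma'^2s'^2)\bigr]\|v\|^2\le|\langle\psi|v\rangle|^2. \tag{S1}$$

Put $F(s)=\|e^{s\delta O}\psi\|^2$. At $s'=0$, Eq. (S1) reads $F(s)\le F(s/2)^2/(1-C\sigma^2s^2)$. Since $\langle\delta O\rangle=0$, we have $F(s/2^k)^{2^k}\to1$. Iteration with $C\sigma^2s^2\le1/2$ yields

$$F(s)\le\prod_{k\ge0}(1-4^{-k}/2)^{-2^k}\le e^2.$$

For general $s'$, Cauchy–Schwarz now gives $|\langle\psi|v\rangle|\le e^2$, and Eq. (S1) proves (b). ∎

The lemma also holds with $O(1)$ ancillas in $|0\rangle$ per site, by adding their parent projectors to the $W_i$.

### A.2 Choice of $z$: weight of the target state

**Lemma SA.2.** *For $0<z\le z_*$,*

$$cz^2M\le\bar n(z)=z\sum_jg_j\le Cz^2M,\qquad \sum_j|g_j|^2\le Cz^2M,\qquad \mathrm{Var}\,N\le Cz^2M.$$

*Proof.* Let $u=\delta Q^\dagger\psi$. The identity $N\psi=zQ^\dagger\psi$ gives $\bar n=z\sum_jg_j$ and

$$\partial_z\psi=u,\qquad \mathrm{Var}\,N=z^2\|u\|^2,\qquad \partial_z\bar n=2z\|u\|^2. \tag{S2}$$

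Lemma SA.1(a) gives $\|u\|^2\le CM$ and hence the variance bound. As $u\perp\psi$, it also gives, for $z$-independent $O=\sum_jo_j$,

$$|\partial_z\langle O\rangle|\le C\sqrt M\,\Bigl(\sum_j\|o_j\|^2\Bigr)^{1/2}. \tag{S3}$$

Integrate Eq. (S3) with $o_j=\bar g_jq_j^\dagger$, freezing the coefficients at the final $z$. The expectation vanishes at $z=0$ because $q_j^\dagger$ changes the charge. Thus $\sum_j|g_j|^2\le Cz^2M$, and Cauchy–Schwarz gives the upper bound on $\bar n$.

For the lower bound, consider $\langle u|H|u\rangle=\sum_i\|[W_i,Q^\dagger]\psi\|^2$. It is at least $\gamma bM$ at $z=0$. By $\|W_i-\pi_i\|\le Cz$ and Eq. (S3), it stays above $\gamma bM/2$ up to a constant $z_1>0$. Also, $\|Hu\|=\|[H,Q^\dagger]\psi\|\le C\sqrt M$ by Lemma SA.1(a), since the commutator has mean zero. Hence $\|u\|^2\ge cM$ for $z\le z_1$. Equation (S2) gives $\bar n\ge cM\min(z,z_1)^2$, which suffices because $z\le z_*$. ∎

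We choose $z\in(0,z_*]$ such that

$$|\bar n(z)-n|\le\sqrt n/2. \tag{S4}$$

Then $z^2M=\Theta(n)$.

**Lemma SA.3.** *There is a constant $n_0$ such that Eq. (S4) implies $p_n\ge c/\sqrt n$ for $n\ge n_0$. For $n=n_0$, it also implies $p_m\ge c$ for all $m\le n_0$.*

*Proof.* Let $x_m=z^2\|Q^\dagger S_m\|^2$, so that $p_{m+1}/p_m=x_m/(m+1)^2$. We have $\|QS_m\|\ge|\langle S_{m-1}|Q|S_m\rangle|=\|Q^\dagger S_{m-1}\|$ and $\|[Q,Q^\dagger]\|\le CM$. Therefore, whenever $p_m>0$,

$$x_m\ge x_{m-1}-Cn. \tag{S5}$$

Let $m_0$ maximize $p_m$. Since $\mathrm{Var}\,N\le Cn$, Chebyshev's inequality gives $p_{m_0}\ge c/\sqrt n$. It follows that $|m_0-\bar n|\le Cn^{3/4}$, so $n/2\le m_0\le2n$ for large $n_0$.

Maximality implies $x_{m_0-1}\ge m_0^2$ and $x_{m_0}\le(m_0+1)^2$. Applying Eq. (S5) repeatedly gives

$$\frac{p_{m_0+k}}{p_{m_0+k-1}}\ge\frac{m_0^2-Cnk}{(m_0+k)^2},\qquad \frac{p_{m_0-k}}{p_{m_0-k+1}}\ge\frac{(m_0-k+1)^2}{(m_0+1)^2+Cnk}. \tag{S6}$$

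For $1\le k\le cn$, both ratios are at least $1-Ck/n\ge1/2$. Thus $p_{m_0\pm k}\ge p_{m_0}e^{-Ck^2/n}$.

The window $|m-m_0|\le\sqrt n$ consequently has probability at least $c$. Chebyshev's inequality now gives $|m_0-n|\le C\sqrt n$, and so $p_n\ge cp_{m_0}$.

For $n=n_0$, the same estimate covers $m_0\le m\le n_0$. The second ratio in Eq. (S6), which holds for all $k\le m_0$, covers $m<m_0$. ∎

For $n<n_0$, we use the $z$ chosen for $n_0$ and amplify the branch $N=n$ directly. Below, $n\ge n_0$.

### A.3 Phase erasure: infidelity and success probability

By Lemma SA.2, some class $\mathcal C$ of the $q_j^\dagger$ satisfies

$$\mu\equiv\tfrac12\sum_{j\in\mathcal C}g_j,\qquad |\mu|\ge c_1\sqrt{nM}.$$

For each $j\in\mathcal C$, consider the measurement with outcomes $w\in\{\pm1,\pm i\}$ and effects

$$E_{j,w}=\tfrac14+\tfrac18(\bar wq_j^\dagger+wq_j).$$

These are nonnegative, sum to one, and satisfy $\sum_wwE_{j,w}=q_j^\dagger/2$. Let $V$ be their constant-depth unitary dilation, with two ancillas per term. Let $\Xi$ be the sum of the outcomes.

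In $\psi_k=e^{i\theta_k(N-n)}\psi$, the mean of $\Xi$ is $\mu_k=e^{-i\theta_k}\mu$. Its real and imaginary parts, conjugated by $Ve^{i\theta_kN}$, are commuting sums. Lemma SA.1(b) and Cauchy–Schwarz give

$$\mathbb E_k\exp\bigl(2c_2|\Xi-\mu_k|/\sqrt M\bigr)\le C. \tag{S7}$$

Fix $T\ge4$, and let $R$ be the largest power of two not exceeding $\max(1,c_1\sqrt n/T)$. If $R=1$, there is no label to erase. Otherwise the $\mu_k$ are separated by at least $4|\mu|/R\ge4T\sqrt M$.

Let $B_k$ be an axis-parallel square of half-width $T\sqrt M$, centered within $2\sqrt M$ of $\mu_k$. These squares are disjoint. Define $\hat k(\xi)=k$ for $\xi\in B_k$, and $\hat k=0$ elsewhere. The erasure unitary $\mathcal E$ applies $V$, then $|k\rangle\mapsto|k\oplus\hat k(\Xi)\rangle$, then $V^\dagger$.

Write $\mathcal E|k\rangle\psi_k=|0\rangle\psi_k+e_k$, omitting clean ancillas. If $\Pi_\xi$ projects onto $\Xi=\xi$, then

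$$\|\Pi_\xi Ve_k\|\le2\cdot\mathbf 1[\xi\notin B_k]\,\|\Pi_\xi V\psi_k\|.$$

The weights $y_k(\xi)=e^{-c_2|\xi-\mu_k|/\sqrt M}$ satisfy $\sum_ky_k(\xi)\le C$, because the $\mu_k$ are at least $\sqrt M$ apart. Weighted Cauchy–Schwarz at each $\xi$ gives

$$\Bigl\|\frac1{\sqrt R}\sum_ke_k\Bigr\|^2\le\frac CR\sum_k\mathbb E_k\Bigl[\frac{\mathbf 1[\Xi\notin B_k]}{y_k(\Xi)}\Bigr]\le Ce^{-c_2T/2}. \tag{S8}$$

The last step uses Eq. (S7) and $|\xi-\mu_k|\ge T\sqrt M/2$ outside $B_k$. Summing the geometric series in $k$ proves Eq. (4).

By Lemma SA.3, $Rp_n\ge c/T$. Suppose the coherent-state circuit $U$ has vector error at most $e^{-T}$. The flagged branch then has probability $\Omega(1/T)$. After normalization it lies within $C\sqrt Te^{-cT}$ of $S_n$ with clean ancillas. Taking $T=C\log(1/\varepsilon)$ and amplifying proves Theorem 1(a).

Carry-save addition computes $N$ and $\Xi$ with $O(M)$ gates and depth $O(\log M)$. The phase $e^{i\theta_k(N-n)}$ needs $O(\log^2M)$ phase gates between the binary registers, in depth $O(\log M)$. The $R=O(\sqrt M)$ square tests run in parallel with $O(R\log M)$ gates. The selective phase on the all-zero state has linear size and logarithmic depth in the number of qubits.

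The parameters $z$ and $\mu$, and the shift $a$ below, can be found by sampling the output of $U$. Each required mean has a single-shot standard deviation at most a constant times its tolerance. Since $0\le\partial_z\bar n\le CM$, bisection for $z$ takes $O(\log M)$ steps. Medians of sample means thus give all parameters with probability $1-1/M$ from $O(\log^2M)$ runs.

### A.4 Asymptotic scar states

Assume $n\ge C_0\max(1,M/L^2)$ with $C_0$ large. Then $L$ and $zL$ exceed any prescribed constant. From $[N,\pi_i]=0$,

$$[N(l),W_i]=[N(l),W_i-\pi_i]+[N(l)-f_iN,\pi_i].$$

This has norm at most $C(z+1/L)$, so $N(l)$ has scale $C\sqrt n$.

**Lemma SA.4.** *Let $O$ be a commuting sum of scale $\sigma$ with $[O,N]=0$. For real $|s|\le c/\sigma$ and $|t|\le1$,*

$$|\langle S_n|e^{s\delta O}e^{itN(l)}|S_n\rangle|\le Ce^{-c\sqrt n|t|}. \tag{S9}$$

*Proof.* For $|\theta|\le\pi$, put $\psi'=e^{i\theta N+itN(l)}\psi$ and $g_j'=\langle\psi'|q_j^\dagger|\psi'\rangle$. The profile varies by $O(1/L)$ near $j$, so $g_j'=e^{-i(\theta+tf_j)}g_j+O(|t|/L)$. We claim that

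$$\sum_j|g_j'-g_j|\ge czM(|\theta|+|t|). \tag{S10}$$

We use $\sum_j|g_j|\ge czM$, and $|e^{ix}-1|\ge c|x|$ for $|x|\le\pi+1$. The total remainder $O(M|t|/L)$ is absorbed because $zL$ is large.

If $|\theta|\ge2|t|$, then $|\theta+tf_j|\ge|\theta|/2$ for all $j$, and the claim follows. Otherwise, at most $C(\sqrt\eta+1/L)M$ sites have $|f_j+\theta/t|\le\eta$. By Cauchy–Schwarz and $\sum_j|g_j|^2\le Cz^2M$, these sites carry at most half of $\sum_j|g_j|$ for a small constant $\eta$. All other sites have $|\theta+tf_j|\ge\eta|t|$, which proves Eq. (S10).

Choose a class carrying a constant fraction of this sum. Let $O'=\sum_j(\bar w_jq_j^\dagger+w_jq_j)$ over that class, where $w_j$ is the phase of $g_j'-g_j$. Its mean in $\psi'$ exceeds its mean in $\psi$ by at least $czM(|\theta|+|t|)$.

Take $s'=c/\sqrt M$, and apply Lemma SA.1(b) to both factors below. In the second, conjugate $O'$ by the twist and recenter it. We obtain

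$$|\langle\psi|e^{s\delta O}|\psi'\rangle|\le\|e^{s'\delta O'}e^{s\delta O}\psi\|\,\|e^{-s'\delta O'}\psi'\|\le Ce^{-c\sqrt n(|\theta|+|t|)}.$$

Integrating the matrix element against $e^{-in\theta}d\theta/2\pi$ gives $p_n\langle S_n|e^{s\delta O}e^{itN(l)}|S_n\rangle$. Lemma SA.3 completes the proof. ∎

Let $X=(N(l)-a)/\sqrt n$, where $|a-\langle N(l)\rangle|\le\sqrt n$. The lemma implies

$$\langle S_n|e^{c|X|}|S_n\rangle\le C,\qquad \mathrm{Var}_{S_n}X\ge c. \tag{S11}$$

The first bound is the case $O=N(l)$, $t=0$. For the second, take $s=0$ and $t=C_1/\sqrt n\le1$, with $C_1$ large enough that the right side of Eq. (S9) is at most $1/2$. Then use $|\langle e^{iC_1X}\rangle_{S_n}|\ge1-\frac12C_1^2\,\mathrm{Var}_{S_n}X$.

*Circuit.* The Hadamard circuit of Ref. [7] block-encodes $\sin(X/2T)$. With fan-out of its control, it uses $O(M)$ gates and depth $O(\log M)$. Any real odd polynomial bounded by one on $[-1,1]$ can be applied to this block, with as many calls as its degree [17].

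Let $\mathcal P$ be the Taylor series of $(2/\pi)\arcsin$ truncated at degree $T$. The full series has nonnegative coefficients summing to one. Hence $|\mathcal P|\le1$ on $[-1,1]$, and the truncation error is at most $2^{-T}$ on $[-1/2,1/2]$. Splitting at $|X|=T$ and using Eq. (S11) gives

$$\bigl\|\mathcal P\bigl(\sin(X/2T)\bigr)S_n-XS_n/(\pi T)\bigr\|\le Ce^{-cT}.$$

Let $U_n$ be the circuit of Sec. A.3 with error $e^{-T}$. It makes $O(T^{3/2})$ calls to $U^{\pm1}$. We apply $U_n$ and the polynomial filter, then flag the projector $U_n(1-|0\rangle\langle0|)U_n^\dagger$.

By Eq. (S11), the flagged branch has norm at least $c/T$. After normalization it lies within $CTe^{-cT}$ of $AS_n(l)$. Amplification takes $O(T^2)$ rounds, for $O(T^{7/2})$ calls in total.

*Energy variance.* Write $\mathcal H=\sum_jh_j$. Averaging each term under conjugation by $e^{i\theta N}$ preserves locality and $\mathcal H$, so we may assume $[h_j,N]=0$. Then

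$$O\equiv iL[\mathcal H,N(l)]=\sum_jiL\,[h_j,N(l)-f_jN]$$

is a sum of bounded Hermitian local terms that commute with $N$. Its expectation vanishes in every eigenstate $S_m$, and hence in $\psi$.

Split $O$ into classes and apply Lemma SA.4 at $t=0$ to each. Their means sum to zero, so $\|OS_n\|\le C\sqrt M$. With $\mathcal HS_n=E_nS_n$,

$$\Delta E^2\le\|(\mathcal H-E_n)AS_n(l)\|^2=\frac{\|[\mathcal H,N(l)]S_n\|^2}{\mathrm{Var}_{S_n}N(l)}\le\frac{CM}{nL^2}.$$

This proves Theorem 1(b).

*Effective-coordinate targets.* For the DWC and Onsager chains, Ref. [7] uses a different diagonal operator, $\sum_kf_{x_k-k}$. Here $x_k$ locates the $k$th excitation or pair, and $f$ is the profile on an effective chain of length $M'$. Parallel prefix sums evaluate it in polylogarithmic depth and nearly linear size.

In $S_n$, this operator has mean zero and variance $n(M'-n)/[2(M'-1)]$ [7]. Hoeffding's inequality for sampling without replacement [21] gives Gaussian tails on the scale $\sqrt n$. Thus Eq. (S11) holds for $1\le n\le(1/2-\delta)M$, and the same filter prepares those targets in polylogarithmic depth.

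### A.5 Cost of the coherent state

For $D=1$, the circuit $U$ is given in Sec. B.2. For a product root in any dimension, we adapt the site-by-site method of Ref. [14] to non-Hermitian factors.

Let $\phi\propto G_\Lambda S_0$ be the current normalized state, and let $j\notin\Lambda$. A local unitary with one ancilla block-encodes $e^{zq_j^\dagger}$ with success amplitude at least $e^{-2z_*}$. Amplification with $K=O(\log(1/\eta))$ rounds adds $j$ to $\Lambda$ with error $\eta$.

The only nonlocal operation is the selective phase on $\phi\otimes|0\rangle$. Each use adds a multiple of that vector with coefficient at most two. All ideal intermediate states therefore have the form $\sum_{x=0,1}O_x\phi\otimes|x\rangle$, with $O_x$ supported near $j$ and $\|O_x\|\le2K+1$.

Let $H_B$ contain the terms of $H_\Lambda$ within distance $r$ of $j$. The Lieb–Robinson bound [22] gives

$$\|e^{iH_\Lambda t}O_xe^{-iH_\Lambda t}-e^{iH_Bt}O_xe^{-iH_Bt}\|\le CKe^{C|t|-cr}.$$

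Both Hamiltonians annihilate $\phi$. Let $v$ be the component of $O_x\phi$ orthogonal to $\phi$. Averaging over Gaussian $t$ of variance $s^2$ and using the gap gives

$$\|e^{-s^2H_B^2/2}v\|\le CK\bigl(e^{-\gamma^2s^2/2}+e^{Cs^2-cr}\bigr).$$

Choose $s^2$ and then $r$ to be large multiples of $\log(1/\eta)$. The part of $v$ with $H_B<1/s$ then has norm at most $\eta/K$.

Phase estimation of $H_B$ at resolution $1/(2s)$, followed by a conditional phase and uncomputation, thus implements the selective phase with error $O(\eta/K)$. Hamiltonian simulation and phase estimation cost polynomially many gates in $r^D$, $s$, and $\log(K/\eta)$ [17].

Take $\eta=ce^{-T}/M$, and order the sites in $O(r^D)$ groups whose balls are disjoint. Each group runs in parallel, and the errors add. Hence $U$ has depth $\mathrm{polylog}(M/\varepsilon)$ and $M\,\mathrm{polylog}(M/\varepsilon)$ gates. With Secs. A.3, A.4, and B.2, this proves Theorem 1(c).

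## B. Gap condition and models

**Lemma SB.1.** *(a) Let $\Pi_i$ be projectors, each commuting with all but $O(1)$ others. Suppose that for each noncommuting pair, the two kernels are the images of two subspaces with commuting projectors under one map $G'$, with $\|G'-1\|\le\eta$. For a sufficiently small constant $\eta$, $\sum_i\Pi_i$ has gap at least $1/2$.*

*(b) Let $I$ be a set of bounded diameter. If a projector $\Pi$ annihilates $\bigcap_{i\in I}\ker W_i$, then $\Pi\le C\sum_{i\in I}W_i^\dagger W_i$.*

*Proof.* For projectors $E,F$, Lemma 6.3 of Ref. [16] gives

$$EF+FE\ge-\|E^\perp F^\perp-E^\perp\wedge F^\perp\|\,(E+F),$$

where $\wedge$ denotes the projector onto the intersection of the ranges. The norm vanishes for commuting projectors. Applying $G'$ changes each of the three projectors in it by $O(\eta)$. Thus $(\sum_i\Pi_i)^2\ge(1-C\eta)\sum_i\Pi_i$, proving (a).

For (b), write $W_i=G'\pi_iG'^{-1}$ for all $i\in I$, with $G'^{\pm1}$ bounded. The smallest nonzero eigenvalue of $\sum_{i\in I}\pi_i$ is at least a constant. The squared distance from any $v$ to the common kernel is therefore at most $C\sum_i\|\pi_iG'^{-1}v\|^2\le C\sum_i\|W_iv\|^2$. ∎

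### B.1 Product root states

Let $\Pi_i$ project onto $(\ker W_i)^\perp$. Since $W_i^2=W_i$, we have $v-W_iv\in\ker W_i$, and so $W_i^\dagger W_i\ge\Pi_i$.

For an overlapping pair, let $G'$ be the product of the factors of $G_\Lambda$ that meet either root projector. The root projectors commute, and $\|G'-1\|\le Cz$. Lemma SB.1(a) proves Theorem 2(a).

### B.2 Chains

We use the blocking idea of Ref. [15], with estimates that do not need translation invariance. An open chain is treated as a ring with no factor crossing one bond.

Cut the ring into cells of sufficiently large bounded length. Around each cut, choose a window containing all factors of $G_\Lambda$ that cross it. Between successive windows, leave a segment at least as long as the injectivity length of the root.

Let $\omega_k$ be the root MPS on window $k$, with open virtual legs and with the crossing factors applied. It is a bipartite vector, each party consisting of a virtual leg and half a window. Let $A_k$ contract the middle segment of cell $k$ and apply the factors inside that cell. Then

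$$G_\Lambda S_0\propto\Bigl(\bigotimes_kA_k\Bigr)\bigotimes_k\omega_k,\qquad c\le A_k^\dagger A_k\le C. \tag{S12}$$

Group the cells into blocks of $\ell$ to $2\ell$ cells. For one block, let $\tilde A$ be the map obtained by contracting its interior $\omega_k$. The operator $\Gamma=\tilde A^\dagger\tilde A>0$ acts on the two outer parties, whose dimensions are bounded.

The map $\rho\mapsto\mathrm{Tr}_{\rm left}[(\rho\otimes1)\Gamma]$ is an alternating composition of

$$\mathcal T_k(\rho)=\mathrm{Tr}_{\rm left}[(\rho\otimes1)A_k^\dagger A_k],\qquad \Omega_k(\rho)=\mathrm{Tr}_{\rm left}[(\rho\otimes1)|\omega_k\rangle\langle\omega_k|].$$

For $\rho\ge0$, Eq. (S12) gives $c\,\mathrm{Tr}\rho\le\mathcal T_k(\rho)\le C\,\mathrm{Tr}\rho$. The images of $\mathcal T_k$ and $\mathcal T_{k+1}\Omega_k$ thus have bounded diameter in Hilbert's projective metric. By Birkhoff's theorem [23], a positive map with image diameter $d$ contracts this metric by $\tanh(d/4)$.

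All trace-normalized outputs of the composition therefore lie between $(1\pm Ce^{-c\ell})Y^R$ for one $Y^R>0$. Put $Y^L=\mathrm{Tr}_{\rm right}\Gamma$ and

$$\Gamma'=(Y^L\otimes Y^R)^{-1/2}\,\Gamma\,(Y^L\otimes Y^R)^{-1/2}.$$

This operator has expectation $1+O(e^{-c\ell})$ in every product state. Since its dimension is bounded, $\|\Gamma'-1\|\le Ce^{-c\ell}$.

Polar decomposition gives $\tilde A=V\Gamma'^{1/2}(Y^L\otimes Y^R)^{1/2}$ with $V$ an isometry. Absorb the last factor into the pair states, and set $G'=V\Gamma'^{1/2}V^\dagger+1-VV^\dagger$. With $k$ now labeling blocks,

$$G_\Lambda S_0\propto\Bigl(\bigotimes_kG_k'V_k\Bigr)\bigotimes_k\tilde\omega_k,\qquad\|G_k'-1\|\le Ce^{-c\ell}. \tag{S13}$$

*Gap.* Let $\Pi_k$ act on blocks $k,k+1$, with kernel spanned by the vectors $G_k'G_{k+1}'V_kV_{k+1}(x\otimes\tilde\omega_k\otimes y)$. Without the $G'_k$, these projectors commute and have a one-dimensional common kernel. For a large constant $\ell$, Lemma SB.1(a) shows that $\sum_k\Pi_k$ has gap at least $1/2$ above $G_\Lambda S_0$.

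The root projectors inside the two blocks have as common kernel the root MPS on that interval with arbitrary boundary conditions [16]. Apply $G_\Lambda$ to this kernel. Factors crossing the two outer cuts affect only $x$, $y$, and the exterior, so the image lies in $\ker\Pi_k$. Lemma SB.1(b) gives $\sum_k\Pi_k\le CH_\Lambda$, proving Theorem 2(b).

*Circuit.* Take instead $\ell=C(T+\log M)$. Dropping all $G_k'$ in Eq. (S13) causes error at most $e^{-T}$. The pair states are prepared in constant depth. Each $V_k$ has a matrix product form of bounded bond dimension, so it has a sequential circuit of $O(\ell)$ gates [15,24]. If $M=O(\ell)$, we prepare the whole MPS sequentially. Thus $U$ has $O(M)$ gates and depth $O(\log(M/\varepsilon))$.

### B.3 Facilitation model

The terms in Eq. (8) commute: adjacent terms multiply to zero in both orders, and other pairs share only projectors. Also, $\|Q^\dagger S_0\|^2=M$. Let $|\chi_j\rangle\propto|0\rangle+(-1)^jz|1\rangle$ be normalized, and set

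$$H'=\sum_{j\in\Lambda}(1-|\chi_j\rangle\langle\chi_j|)\prod_{i\sim j}P_i+\sum_{j\notin\Lambda}P_j'+\sum_{\langle ij\rangle}P_i'P_j'.$$

Each term at $j$ annihilates $\ker W_j=G_\Lambda\ker P'_j$, since only $q_j^\dagger$ can excite $j$. Each edge term commutes with $G_\Lambda$ and so annihilates $\ker W_i\cap\ker W_j$. By Lemma SB.1(b), $H'\le CH_\Lambda$.

The last two sums in $H'$ commute with the first. They cost at least one on configurations that are not independent subsets of $\Lambda$. On independent subsets, conjugation by the amplitudes of $G_\Lambda S_0$ turns the first sum into $|\Lambda|(1-\mathsf P)$. Here $\mathsf P$ is Glauber dynamics for the hard-core model at fugacity $\lambda=z^2$.

Chen, Liu, and Vigoda [25] prove that $\mathsf P$ has modified log-Sobolev constant, and hence gap, $\Omega(1/|\Lambda|)$. This holds on all graphs of maximum degree at most $2D$, uniformly for $\lambda$ in a compact subinterval of $(0,\lambda_c)$. Section B.1 covers small $\lambda$. This proves Theorem 2(c).

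### B.4 Accessible scar indices

In the hard-core model, the probability that $j$ is occupied is $\lambda$ times the probability that $j$ and its neighbors are empty. A union bound gives $\bar n\ge\lambda[M-(2D+1)\bar n]$. For $D=2$ and $\lambda\uparrow27/16$, the resulting lower bound on $\bar n/M$ tends to $27/151$.

For the chains, let $a_m=\|(Q^\dagger)^mS_0/m!\|^2$ and $Z(z)=\sum_ma_mz^{2m}$. The function $\ln Z$ is convex in $\ln z$, with derivative $2\bar n$, and $Z(1)\le e^{2M}$. If $a_m\ge3^{-M}$ and $z>1$, then

$$\bar n(z)\ge\frac{\ln Z(z)-\ln Z(1)}{2\ln z}\ge m-\frac{2M}{\ln z}. \tag{S14}$$

For the *XY* chain, take $N=\frac12\sum_j(\tau^z_j+1)$, with $a_M=1$. For the DWC chain, use Eq. (8). For the Onsager chain, take $N=\frac12\sum_jP_j'$. Both have $a_{\lfloor M/2\rfloor}\ge1$.

The AKLT root has matrices $A^\pm=\pm\sqrt{2/3}\,\sigma^\pm$ and $A^0=-\sigma^z/\sqrt3$, and squared norm at most two. Its nonzero spins alternate in sign. For $i\ne j$, only configurations with exactly two nonzero spins contribute to $\langle S_0|q_iq_j^\dagger|S_0\rangle$, and their weight is exponentially small. Thus $\|Q^\dagger S_0\|^2=M/3+o(1)$, as condition 1 requires.

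Let $m$ be the even member of $\{M/2-1,M/2\}$. In $(Q^\dagger)^mS_0/m!$, the configuration $|{+}\rangle^{\otimes2m}|0\rangle^{\otimes(M-2m)}$ arises from two alternating root configurations. Before normalization, each has amplitude $(-2/3)^m3^{-(M-2m)/2}$. Their staggered signs agree because $m$ is even, so $a_m\ge3^{-M}$.

Equation (S14) with $z_*=e^{3/\delta}$ now gives all the one-dimensional ranges stated in the main text.

## C. Entanglement of the target states

Only $O(L^{D-1})$ factors $e^{zq_j^\dagger}$ cross a half-system cut. Every coherent state, including those with complex $z$, therefore has Schmidt rank $e^{O(L^{D-1})}$. Discrete Fourier projection writes $S_n$ as a sum of $O(M)$ such states. The operator $N(l)$ has operator Schmidt rank $O(L^{D-1})$. Both $S_n$ and $AS_n(l)$ thus have entropy $O(L^{D-1}+\log M)$.
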